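\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Oc}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dm}{\,d\mathfrak m}

\title[Nodal layers on least-area hypersurfaces]{Nodal layers on least-area hypersurfaces for supercritical elliptic equations in domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for $-\e^2\Delta u+u=|u|^{p-1}u$ in a smooth bounded domain $\Omega\subset\R^n$ with a hole, with no symmetry and no upper bound on $p>1$. For every $m\ge1$ we find solutions with exactly $m$ nodal domains, for all $\e$ outside a set whose measure in $(0,r)$ decays faster than any power of $r$. They consist of $m$ layers of alternating sign which collapse onto a solution of the obstacle problem for area in $\overline\Omega$. This hypersurface adheres to part of the boundary, is minimal elsewhere, and is in general only $C^{1,1}$. The result holds in every star-shaped ring of any dimension, in every planar domain with a hole, and in almost every domain with a hole when $n\le7$.
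\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\e^2\Delta u+u=|u|^{p-1}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, $\e>0$ is small and $p>1$ is arbitrary. For subcritical $p$ there are solutions in every domain, and those of least energy concentrate at points; see Ni and Wei \cite{NW} for positive solutions and Noussair and Wei \cite{NoW} for nodal ones. For $p\ge\frac{n+2}{n-2}$, Pohozaev's identity excludes nontrivial solutions in star-shaped domains. Bahri and Coron \cite{BC} proved that nontrivial topology restores the solvability of $-\Delta u=u^p$ at the critical exponent. Passaseo \cite{Pa} showed that homology of low degree does not do so for large $p$. This leaves the domains with a \emph{hole}, that is, with disconnected boundary, as the natural class in which to look for solutions for all exponents.

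Most known results in this class use symmetry. Ambrosetti, Malchiodi and Ni \cite{AMN} found radial layers near the boundary of an annulus. Solutions concentrating on spheres of lower dimension were obtained by Ruf and Srikanth \cite{RS}, Pacella and Srikanth \cite{PS}, Santra and Wei \cite{SW}, and Clapp and Manna \cite{ClM}. Our starting point is the work of Liu, Wei and Zhang \cite{LWZ}. In an annulus of $\R^{2N}$, and for $1<p<\frac{N+3}{N-1}$, they reduce a weighted version of \eqref{P} to a subcritical problem and obtain nodal solutions with two positive and two negative peaks. Variational methods in cones of symmetric functions are developed in \cite{BCNW,CM,KMM}. Other results treat perturbative domains, such as those with a small round hole \cite{dW} or those close to an annulus \cite{AGG}.

Without symmetry, concentration on sets of positive dimension meets a resonance. It was overcome by Malchiodi and Montenegro \cite{MM} and Mahmoudi and Malchiodi \cite{MaM} for the Neumann problem, and by del Pino, Kowalczyk and Wei \cite{dKW} and Wang, Wei and Yang \cite{WWY} for Schr\"odinger equations. Deng, Mahmoudi and Musso \cite{DMM} treat a Dirichlet problem with exponent close to a higher critical one. In these works the limit set is a smooth submanifold: either the whole boundary, or a nondegenerate critical point of a volume functional.

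For \eqref{P} in a general domain with a hole, neither is available. A layer tends to decrease its area and is repelled by the boundary, and $\R^n$ contains no closed minimal hypersurface. We show that the right limit set solves an obstacle problem.

Let $\Sigma\subset\overline\Omega$ be a closed, connected, embedded $C^{1,1}$ hypersurface, with unit normal $\nu$, shape operator $A_\Sigma$ and mean curvature $H_\Sigma=\operatorname{div}\nu$. The contact set $\Sigma\cap\partial\Omega$ splits into two disjoint compact sets: $\Sigma_-$, where $\nu$ points into $\Omega$, and $\Sigma_+$, where it points out. We use the following conditions.
\begin{itemize}
\item[$(\Sigma_1)$] Almost everywhere, $H_\Sigma=0$ on $\Sigma\cap\Omega$, $H_\Sigma\ge0$ on $\Sigma_-$, and $H_\Sigma\le0$ on $\Sigma_+$.
\item[$(\Sigma_2)$] $\int_\Sigma(|\nabla\eta|^2-|A_\Sigma|^2\eta^2)>0$ for every nonzero $\eta\in H^1(\Sigma)$ which vanishes a.e.\ on $\{H_\Sigma\neq0\}$.
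\end{itemize}
They say that $\Sigma$ is stationary and strictly stable for area in $\overline\Omega$. Nothing is assumed about the regularity of the contact set. Let
\[
w(z)=w_\infty e^{-|z|}\big(1+e^{-(p-1)|z|}\big)^{-2/(p-1)},\qquad w_\infty=(2p+2)^{1/(p-1)},
\]
be the even positive decaying solution of $w''-w+w^p=0$. Our main results are the following.

\begin{theorem}\label{T1}
Let $n\ge2$, $p>1$ and $m\ge1$, and let $\Sigma$ satisfy $(\Sigma_1)$ and $(\Sigma_2)$. There is a set $\mathcal B\subset(0,\infty)$, with $|\mathcal B\cap(0,r)|=O(r^k)$ as $r\to0$ for every $k$, such that for each $\e\notin\mathcal B$ problem \eqref{P} has a solution $u_\e$ with exactly $m$ nodal domains. It is positive if $m=1$. Moreover,
\[
\Big|u_\e(x)-\sum_{j=1}^m(-1)^{j-1}w\Big(\frac{\operatorname{dist}(x,\Gamma_j)}{\e}\Big)\Big|\le\e^{1/3}\quad\text{in }\Omega,
\]
where $\Gamma_1,\dots,\Gamma_m\subset\Omega$ are disjoint smooth hypersurfaces which lie within $C\e|\log\e|$ of $\Sigma$ and converge to $\Sigma$ in $C^1$.
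\end{theorem}

A domain with a hole can be written as $\Omega=D_+\setminus\overline{D_-}$, where $D_+$ is bounded by the outer component of $\partial\Omega$ and $D_-$ is the union of the holes. Call a smooth complete vector field on $\R^n$ \emph{outward} if it points strictly out of $D_-$ on $\partial D_-$ and strictly out of $D_+$ on $\partial D_+$. Every such domain admits one.

\begin{theorem}\label{T2}
Let $\Omega$ be a smooth bounded domain with a hole. A hypersurface satisfying $(\Sigma_1)$ and $(\Sigma_2)$ exists
\begin{itemize}
\item[(i)] in $\Omega$, in any dimension, if $D_-$ and $D_+$ are strictly star-shaped with respect to a common point;
\item[(ii)] in $\Omega$, if $n=2$, or if one of the holes is convex or strictly mean-convex;
\item[(iii)] in $\Phi_\delta(\Omega)$ for almost every $\delta\in\R$, if $n\le7$ and $\Phi_\delta$ is the flow of any outward field.
\end{itemize}
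\end{theorem}

Rescaling with $\lambda=\e^{-2}$ gives a solvability statement.

\begin{corollary}\label{C}
In each of the domains of Theorem \ref{T2}, for every $p>1$ and $m\ge1$, the Dirichlet problem for $-\Delta u+\lambda u=|u|^{p-1}u$ has a solution with exactly $m$ nodal domains for all $\lambda>0$ outside a set of finite Lebesgue measure. For $n\le7$ these domains are $C^\infty$-dense among all domains with a hole.
\end{corollary}

In (i) and (iii), $\Sigma$ is a component of the least-area hypersurface separating $D_-$ from the exterior of $D_+$. When it does not touch $\partial D_+$, this is the boundary of a minimizing hull of $D_-$; see \cite{HI,FM}. To our knowledge, both the solvability in these classes of domains, even for $m=1$, and the concentration on a free-boundary hypersurface are new.

\begin{remark}
We do not reach every domain with a hole. For $3\le n\le7$ we leave open the exceptional values of $\delta$, where $(\Sigma_2)$ may fail. For $n\ge8$ the least-area hypersurface may also be singular. We make no claim for $\e\in\mathcal B$.
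\end{remark}

The overall scheme is that of \cite{MM,MaM}: build approximate solutions of arbitrary order, then avoid resonances by differentiating eigenvalues in $\e$. Toda systems for interacting layers appear in \cite{MNW,dKPW}. Solving on each side of a nodal set and matching normal derivatives is an idea of Nehari type, used for the Allen--Cahn equation in \cite{PR}. The use of monotone families to obtain generic statements is familiar from the classical obstacle problem \cite{FRS}. The new difficulty is that there is no expansion in powers of $\e$, because the curvature of $\Sigma$ jumps across a free boundary about which nothing is known. We replace the expansion by a Toda system between two obstacles, solved at each scale. Its linearization is controlled by a Hardy-type inequality that comes from the system itself (Lemma \ref{hardy}).

Below, $C$ and $c$ are positive constants independent of $\e$, and standard elliptic estimates are those of \cite{GT}. Section 2 fixes coordinates and notation. Section 3 solves the Toda system, Section 4 builds the approximate solutions, and Section 5 studies their spectrum. Theorems \ref{T1} and \ref{T2} are proved in Sections 6 and 7.

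\section{Preliminary results}

In Sections 2--6 we fix $p$, $m$ and $\Sigma$ as in Theorem \ref{T1}, and $\e$ is small. Put
\[
f(u)=|u|^{p-1}u,\quad \La=|\log\e|,\quad \ell=\e^{1/2},\quad\sigma=\min\{p-1,1\},\quad\gamma=\sigma/4 .
\]
Let $L_0=\partial_z^2-1+pw^{p-1}$. Since $w'$ has one zero, $-L_0$ has on $\R$ one negative eigenvalue and kernel $\R w'$, and the rest of its spectrum is bounded below by a positive constant. Integrating by parts and using $w^p=w-w''$, we get
\begin{equation}\label{int}
\int_\R pw^{p-1}w'e^{\pm z}\,dz=\mp2w_\infty .\qquad\text{We set }\ \kappa=2w_\infty^2\Big/\int_\R (w')^2 .
\end{equation}

Write $\Sigma$ as a $C^{1,1}$ graph in a fixed smooth tubular chart, and mollify the graph function at scale $\ell$. This gives a smooth hypersurface $\Gamma=\Gamma_\e$, with normal again denoted by $\nu$, shape operator $A$ and mean curvature $H$. We have $|\nabla^iA|\le C_i\ell^{-i}$ for $i\ge0$, and $A\to A_\Sigma$ in $L^2$ in the chart. We use the coordinates
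\[
x=y+\e t\,\nu(y),\qquad y\in\Gamma,
\]
and the \emph{graph of} $h$ means $\{t=h(y)\}$. Then $\Sigma$ is the graph of a function $h_*$ with $|h_*|+\ell|\nabla h_*|\le C$.

Our functions on $\Gamma$ may depend on finitely many parameters in $[0,1]$. Let $D$ stand for $\ell\nabla$ or a derivative in a parameter. For a weight $W\ge0$ we write
\[
g\prec W,\quad\text{or}\quad g=\Oc(W),\qquad\text{if}\quad|D^ig|\le\La^{C_i}W\ \text{ for every }i\ge0 .
\]
The exponents $C_i$ in a conclusion depend only on those in the hypotheses and on the fixed data. This relation is compatible with products, and $v\prec1$ implies $e^v\prec e^v$. Only finitely many iterations will be performed, so only finitely many smallness conditions on $\e$ arise.

\begin{lemma}\label{iter}
Let $\mathcal G$ act separately for each value of the parameters. Suppose that $\mathcal G(X)\prec\e^\beta$ whenever $X\prec1$, however many parameters $X$ depends on. If $X\prec1$ and $X'-X\prec\e^\alpha$ with $\alpha\ge0$, then $\mathcal G(X')-\mathcal G(X)\prec\e^{\alpha+\beta}$. The same holds with fixed weights on both sides, and for $X$ in a linear subspace.
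\end{lemma}

\begin{proof}
Apply the hypothesis to $X+\theta\e^{-\alpha}(X'-X)$, with $\theta\in[0,1]$ as a new parameter. Then integrate the $\theta$-derivative over $[0,\e^\alpha]$.
\end{proof}

The area of the normal graph $y+\varphi(y)\nu(y)$ is $\int_\Gamma F$, where
\begin{align*}
F&=\det(1+\varphi A)\sqrt{1+|(1+\varphi A)^{-1}\nabla\varphi|^2}\\
&=1+H\varphi+\tfrac12|\nabla\varphi|^2+\tfrac12(H^2-|A|^2)\varphi^2+O\big(|\varphi|^3+|\varphi||\nabla\varphi|^2+|\nabla\varphi|^4\big).
\end{align*}
Its Euler--Lagrange operator $\M[\varphi]$ is the mean curvature of the graph times $\det(1+\varphi A)$. By the expansion,
\begin{equation}\label{MC}
\e\M[\e h]=\e H-\e^2\Delta h+\mathcal N(h),\qquad\text{with }\ \mathcal N(h)\prec\e^2\ \text{ if }h\prec1 .
\end{equation}
We put $H_*=\M[\e h_*]\in L^\infty(\Gamma)$.

\begin{lemma}\label{obst}
There are functions $a,b\prec1$ on $\Gamma$, with $-2\La^2\le a\le h_*\le b\le2\La^2$, such that:
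\begin{itemize}
\item[(i)] $\{a<t<b\}\subset\Omega$. The graph of $a$ lies on $\partial\Omega$ where $a>-\La^2$, and so does the graph of $b$ where $b<\La^2$.
\item[(ii)] Almost everywhere, $a=h_*$ where $H_*>0$, and $b=h_*$ where $H_*<0$.
\item[(iii)] There is a partition of unity $\chi_-+\chi_+=1$, with $|\nabla\chi_\pm|\le C$, such that $b\ge\La^2$ on $\operatorname{supp}\chi_-$ and $a\le-\La^2$ on $\operatorname{supp}\chi_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be a smooth function which is positive exactly in $\Omega$ and equals the signed distance near $\partial\Omega$. On $\Sigma$ it is nonnegative and $C^{1,1}$, so $|\nabla_\Sigma d|^2\le Cd$.

Suppose that $G(y,t)=\e^{-1}d(y+\e t\nu)$ vanishes at some $|t_0|<3\La^2$. Then $y$ is close to $\Sigma_\mp$, and $|\nabla d\mp\nu|\le C\ell\La$ on the segment $|t|\le3\La^2$. So $G_t=\pm1+o(1)$ there and the zero is unique. Also all derivatives of $G$ with respect to $\ell\nabla$ and $\partial_t$ are bounded by powers of $\La$. The implicit function theorem gives $t_0\prec1$.

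Near $\Sigma_-$ we have $t_0\le h_*$. Set $a=\La^2\theta(t_0/\La^2)$ at these points, and $a=-\frac32\La^2$ elsewhere. Here $\theta$ is smooth and convex, with $\theta(s)=s$ for $s\ge-1$ and $\theta(s)=-\frac32$ for $s\le-2$. Define $b$ symmetrically. Then (i) is clear, (ii) follows from $(\Sigma_1)$, and (iii) holds because $\operatorname{dist}(\Sigma_-,\Sigma_+)>0$.
\end{proof}

By $(\Sigma_2)$ and the compactness of $H^1\subset L^2$, the operator $-\Delta_\Sigma-|A_\Sigma|^2+K|H_\Sigma|$ is positive for some $K$. Put
\[
Q(\psi,\eta)=\int_\Gamma\nabla\psi\cdot\nabla\eta+(H^2-|A|^2)\psi\eta .
\]
As $\e\to0$ the metric converges uniformly, and the potentials are bounded and converge in $L^2$. Hence the first eigenvalue $\lambda_*$ of $Q+K|H_*|$ satisfies $\lambda_*\ge c$. By the Harnack and $W^{2,q}$ estimates, its eigenfunction can be normalized so that $1\le\psi_*\le C$ and $|\nabla\psi_*|\le C$. We have
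\begin{equation}\label{gs}
Q(\psi_*\zeta,\psi_*\eta)=\int\psi_*^2\big(\nabla\zeta\cdot\nabla\eta+(\lambda_*-K|H_*|)\zeta\eta\big).
\end{equation}
Call a bilinear form $B$ \emph{close to} $Q$ if
\[
|B(\psi,\eta)-Q(\psi,\eta)|\le\e^{1/3}\int(|\psi|+|\nabla\psi|)(|\eta|+|\nabla\eta|).
\]
The second variation of area at any $\varphi$ with $|\varphi|+|\nabla\varphi|\le\La^C\ell$ is close to $Q$.

\begin{lemma}\label{moser}
Let $B$ be close to $Q$, let $\zeta$ be Lipschitz, and let $q\le2\La$ be an odd positive integer. Then
\[
B(\psi_*\zeta,\psi_*\zeta^{2q-1})+K\int|H_*|\psi_*^2\zeta^{2q}\ge c\int\Big(\frac1q|\nabla\zeta^q|^2+\zeta^{2q}\Big).
\]
If $q\ge\La$ and a vector function $\zeta$ satisfies $|\nabla\zeta|\le\e^{-1}(1+\sup|\zeta|)$, then $\sup|\zeta|\le C(1+\|\zeta\|_{L^{2q}})$.
\end{lemma}

\begin{proof}
For $B=Q$ the inequality follows from \eqref{gs}. The difference $B-Q$ contributes at most $C\e^{1/3}\|\zeta^q\|_{H^1}^2$, which is absorbed. For the last claim, if $\sup|\zeta|\ge1$ then $|\zeta|\ge\frac12\sup|\zeta|$ on a ball of radius $\e/4$, and $\e^{(n-1)/(2q)}\ge c$.
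\end{proof}

\section{The Toda estimates}

For $h=(h_1,\dots,h_m)$ define
\[
v_0=2(h_1-a),\qquad v_j=h_{j+1}-h_j\ \ (0<j<m),\qquad v_m=2(b-h_m),\qquad g_j=\kappa e^{-v_j},
\]
and
\[
\mathcal T_j(h)=\e\M[\e h_j]-g_{j-1}+g_j,\qquad j=1,\dots,m .
\]

\begin{proposition}\label{toda}
There is $h^0\prec1$ with $\mathcal T(h^0)=0$ and $g_j(h^0)\prec\e$ for $0\le j\le m$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the closed ball of radius $\e^{-1/10}$ in $C^{2,1/2}(\Gamma;\R^m)$, with norms taken at scale $\ell$. For $\hat h\in\mathcal K$, the scaled $C^{1/2}$ norm of $\mathcal N(\hat h_j)$ is at most $C\e^{2-3/10}$. So that of $r_j=\e H+\mathcal N(\hat h_j)$ is at most $C\e$.

Let $\mathcal E$ be a smooth, decreasing, strictly convex function which equals $\kappa e^{-v}$ for $v\ge0$ and is quadratic for $v\le-1$. For the moment redefine $g_j=-\mathcal E'(v_j)$, and put
\[
\Theta=\tfrac12\mathcal E(v_0)+\mathcal E(v_1)+\dots+\mathcal E(v_{m-1})+\tfrac12\mathcal E(v_m).
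\]
The functional $\int\Theta+\sum_j\int(\frac12\e^2|\nabla h_j|^2+r_jh_j)$ is coercive and strictly convex. Its minimizer is $C^{2,1/2}$ and solves
\[
-\e^2\Delta h_j+r_j=g_{j-1}-g_j .
\]
By convexity of $\mathcal E$, and since $\e^2\Delta a,\ \e^2\Delta b\prec\e$,
\begin{align*}
\e^2\Delta\Theta&\ge-\e^2\sum_j(g_{j-1}-g_j)\Delta h_j+\e^2(g_0\Delta a-g_m\Delta b)\\
&\ge\sum_j(g_{j-1}-g_j)^2-\La^C\e\max_jg_j .
\end{align*}
At every point $\frac12v_0+v_1+\dots+\frac12v_m=b-a\ge\La^2/2$, by Lemma \ref{obst}(iii). Hence $\min_jg_j\le\e$. At a maximum point of $\Theta$ it follows that $\max_jg_j\le\La^C\e$. There all $v_j$ are positive and $\Theta\le\La^C\e$. So this bound holds everywhere.

Consequently $g_j=\kappa e^{-v_j}\le\La^C\e$ and $a<h_1<\dots<h_m<b$ on $\Gamma$. In particular $|h_j|+\ell^2|\Delta h_j|\le\La^C$. Elliptic estimates at scale $\ell$ bound first the scaled $C^1$ norm and then the scaled $C^{2,1/2}$ norm of $h$ by a power of $\La$. Thus $\hat h\mapsto h$ maps $\mathcal K$ into itself. It is continuous in the $C^2$ topology, by compactness of $\mathcal K$ and uniqueness of the minimizer. Schauder's theorem gives a fixed point $h^0$. Differentiating the uniformly elliptic equations $\mathcal T_j(h^0)=0$ at scale $\ell$ gives $h^0\prec1$, and then $g_j\prec g_j\le\La^C\e$.
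\end{proof}

From now on we write
\[
g_j^0=g_j(h^0),\qquad G_j=\e^{-2}g_j^0,\qquad\omega=\e^2+\sum_{j=0}^mg_j^0,\qquad\text{so that }\ \omega\prec\omega\prec\e .
\]
Let $\bar h_j=h_j^0-h_*$. Averaging the second variation between $\e h_*$ and $\e h_j^0$ gives forms $B_j$ close to $Q$ with
\begin{equation}\label{weak}
B_j(\bar h_j,\eta)=\int\big(G_{j-1}-G_j-\e^{-1}H_*\big)\eta .
\end{equation}

\begin{lemma}\label{height}
$|h_j^0|\le C\La$.
\end{lemma}

\begin{proof}
Put $\xi_j=(\bar h_j/\psi_*-3j\La)_+$ and $\xi_0=\xi_{m+1}=0$. Take an odd $q\in[\La,2\La]$. Test \eqref{weak} with $\eta_j=\psi_*\xi_j^{2q-1}$ and sum over $j$.

The terms containing $G$ add up to $\sum_{j=0}^m\int G_j\psi_*(\xi_{j+1}^{2q-1}-\xi_j^{2q-1})$. Where $\xi_{j+1}>\xi_j$ we have $v_j\ge3\La$, hence $G_j\le1$; for $j=0$ this uses $a\le h_*$. So these terms are at most $C\sum\int\xi_j^{2q-1}$. By Lemma \ref{obst}(ii), $\xi_j=0$ where $H_*<0$. Hence $H_*\eta_j=|H_*|\eta_j$.

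On $\{\xi_j>0\}$ we have $\bar h_j=\psi_*\xi_j+3j\La\psi_*$. We apply Lemma \ref{moser} to the first summand. For the second, \eqref{gs} gives
\[
B_j(\psi_*,\eta_j)\ge-C\int|H_*|\eta_j-C\e^{1/3}\int\big(|\nabla\xi_j^q|^2+\xi_j^{2q-1}+\xi_j^{2q-2}\big).
\]
Since $\xi_j\le C\La^2$, all terms containing $|H_*|$ are absorbed by $\e^{-1}\int|H_*|\eta_j$. We obtain
\[
\sum_j\int\xi_j^{2q}\le C\sum_j\int\big(\xi_j^{2q-1}+\xi_j^{2q-2}\big).
\]
By H\"older's inequality $\|\xi\|_{L^{2q}}\le C$, and by Lemma \ref{moser} $\sup|\xi|\le C$. This is the upper bound. The lower bound is symmetric.
\end{proof}

For a function $\xi$, and for $\zeta=(\zeta_1,\dots,\zeta_m)$ with the convention $\zeta_0=\zeta_{m+1}=0$, put
\[
I(\xi)=\int\Big(\frac{|H_*|}\e+\sum_{i=0}^mG_i\Big)\xi^2,\qquad\mathcal D(\zeta)=\|\zeta\|_{H^1}^2+\sum_{i=0}^m\int G_i(\zeta_{i+1}-\zeta_i)^2 .
\]

\begin{lemma}\label{hardy}
$\sum_jI(\zeta_j)\le C\La^2\,\mathcal D(\zeta)$.
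\end{lemma}

\begin{proof}
Testing \eqref{weak} with $\bar h_j\xi^2$ and using Lemma \ref{height}, we get
\[
\int|\nabla\bar h_j|^2\xi^2\le C\La I(\xi)+C\La^2\|\xi\|_{H^1}^2 .
\]
Testing with $\xi^2$ then gives, for any $\theta>0$,
\[
\Big|\int\Big(G_{j-1}-G_j-\frac{H_*}\e\Big)\xi^2\Big|\le C\int(|\nabla\bar h_j|+\La)|\xi|(|\xi|+|\nabla\xi|)\le\theta I(\xi)+C_\theta\La^2\|\xi\|_{H^1}^2 .
\]
Suppose $\xi$ is supported in $\operatorname{supp}\chi_-$. There $H_*\ge0$ and $G_m\le1$, by Lemmas \ref{obst} and \ref{height}. Summing over $j>i$ yields
\[
\Big|\int G_i\xi^2-(m-i)\int\frac{|H_*|}\e\xi^2\Big|\le m\theta I(\xi)+C_\theta\La^2\|\xi\|^2_{H^1},\qquad0\le i\le m .
\]
Fixing $\theta$ small, we conclude that for \emph{each} $i\le m-1$,
\[
I(\xi)\le C\int G_i\xi^2+C\La^2\|\xi\|_{H^1}^2 .
\]
Apply this to $\xi=\chi_-(\zeta_{i+1}-\zeta_i)$. Since $I^{1/2}$ is a seminorm and $\zeta_0=0$, summation over $i<j$ gives $I(\chi_-\zeta_j)\le C\La^2\mathcal D(\zeta)$. The same argument, starting from $\zeta_{m+1}=0$, bounds $I(\chi_+\zeta_j)$.
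\end{proof}

The linearization $\mathcal J=\mathcal T'(h^0)$ is
\[
(\mathcal J\psi)_j=\e^2\M'[\e h_j^0]\psi_j+\hat g_{j-1}(\psi_j-\psi_{j-1})-\hat g_j(\psi_{j+1}-\psi_j),
\]
where $\psi_0=\psi_{m+1}=0$, and $\hat g_i=2g_i^0$ for $i=0,m$ while $\hat g_i=g_i^0$ otherwise.

\begin{proposition}\label{lin}
$\mathcal J$ is invertible. If $r\prec\omega$, then $\psi=\mathcal J^{-1}r$ satisfies $\psi\prec1$ and $\e^2\Delta\psi\prec\omega$.
\end{proposition}

\begin{proof}
Let $\mathcal J\psi=r$ with $|r|\le\omega$. Write $\psi_j=\psi_*\zeta_j$ and $\tilde\omega=\omega/\e^2\in[1,\e^{-2}]$. Test with $\e^{-2}\psi_*\zeta_j^{2q-1}$, where $q\le2\La$ is odd. We use Lemma \ref{moser} and the inequality $(x-y)(x^{2q-1}-y^{2q-1})\ge q^{-1}(x^q-y^q)^2$. With $\zeta^q=(\zeta_j^q)_j$ this gives
\[
\frac cq\mathcal D(\zeta^q)\le C\e\sum_jI(\zeta_j^q)+C\sum_j\int\tilde\omega|\zeta_j|^{2q-1}.
\]
By Lemma \ref{hardy} the first term on the right is absorbed, and
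\[
\sum_j\int\tilde\omega\zeta_j^{2q}\le C\La^3\sum_j\int\tilde\omega|\zeta_j|^{2q-1}.
\]
If $r=0$ the right side is absent. So $\mathcal J$ is injective, and hence invertible.

For $q\ge\La$, H\"older's inequality gives $\|\zeta\|_{L^{2q}}\le C\La^3(\int\tilde\omega)^{1/(2q)}\le C\La^3$. The equation at scale $\ell$ gives $\ell|\nabla\zeta|\le\La^C(1+\sup|\zeta|)$. Thus $\sup|\psi|\le C\La^3$ by Lemma \ref{moser}.

If $r\prec\omega$, Schauder estimates at scale $\ell$ bound the higher derivatives, and derivatives in parameters commute with $\mathcal J^{-1}$. Hence $\psi\prec1$. Finally $\e^2\M'[\e h_j^0]\psi_j=-\e^2\Delta\psi_j+\Oc(\e^2)$ by \eqref{MC}, so the equation gives $\e^2\Delta\psi\prec\omega$.
\end{proof}

\section{The approximate solutions}

We keep $\e$, and hence $\Gamma,a,b,h^0$, fixed, and let the small parameter of the equation vary in a short interval. For $\tau\in[0,1]$ put
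\[
\e_\tau=\e\exp(\e^{\gamma/2}\tau),\qquad S(u)=\e_\tau^2\Delta u-u+f(u).
\]
From now on $\tau$ is one of the parameters in the definition of $\prec$.

We first construct a single layer. Let $t_-<h<t_+$ be functions on $\Gamma$ with
\begin{equation}\label{adm}
h,\ t_\pm\prec1,\qquad e^{-2|t_\pm-h|}\le C\omega,\qquad\e\M[\e h]\prec\omega .
\end{equation}
Let $\e_\tau z$ be the signed distance to the graph of $h$. This graph has curvatures $H_h,A_h\prec1$, and its normal is $\nu-\e\nabla h+\Oc(\e)$. Hence the nearest point on it to $(y,t)$ lies over a point $y'$ with $(y'-y)/\ell\prec\e$ in local charts, and
\begin{equation}\label{z}
z=(\e/\e_\tau)(t-h)+\Oc(\e).
\end{equation}
These two bounds include $t$-derivatives, for $|t|\le\La^C$. Therefore, in the coordinates $(y,z)$,
\begin{equation}\label{lap}
\e_\tau^2\Delta=\partial_z^2+\e\mathcal P,\qquad\e_\tau^2\Delta z=\e_\tau H_h(y)-\e_\tau^2|A_h(y)|^2z+\Oc(\e\omega),
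\end{equation}
where $\mathcal P$ is a second order operator in $\ell\nabla$ and $\partial_z$ with coefficients $\prec1$. The second formula is the expansion of the mean curvature of parallel hypersurfaces at $y'$. We replaced $y'$ by $y$ using $\e H_h\prec\omega$, and we used $\e^3\le\e\omega$.

The strip $\{t_-<t<t_+\}$ becomes $\{-T_-<z<T_+\}$, with $T_\pm=(\e/\e_\tau)|t_\pm-h|+\Oc(\e)$. On the half $\pm z\ge0$ we write $T=T_\pm$ and $z=\pm\vartheta T$ with $\vartheta\in[0,1]$. For functions on the strip, $\prec$ refers to the derivatives $D$ taken at fixed $\vartheta$, on each half separately. These derivatives are tangent to the ends of the strip, which is what allows a nonsmooth $f$. Define the weights
\[
V=\omega e^{-|z|}+e^{|z|-2T},\qquad\varpi=\omega e^{-|z|}+e^{|z|-2T}\big(e^{-\sigma|z|}+\e^\gamma\big).
\]
Since $e^{-2T}\le C\omega\le\La^C\e$, we have $e^{-\sigma|z|}e^{-2(T-|z|)}\le e^{-\sigma T}\le\e^\gamma$. It follows that
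\begin{equation}\label{wts}
(w^{p-1}+\e^\gamma)V\le C\varpi,\qquad\varpi\le C\e^\gamma w,\qquad|\partial_z\log\varpi|\le1 .
\end{equation}

\begin{lemma}\label{strip}
For every $M$ there are a function $u$ on the strip and a function $\cc$ on $\Gamma$, determined separately for each value of the parameters, with the following properties. The function $u$ is $C^1$, and is $C^2$ on each closed half. Moreover,
\begin{gather}
S(u)=\cc\,w'(z)+\Oc(\e^M),\label{s1}\\
u=w(z)\big(1-e^{-2(T-|z|)}\big)\big(1+\Oc(\e^\gamma)\big),\qquad u-w,\ \partial_z(u-w)\prec V,\label{s2}\\
\cc=\e\M[\e h]-\kappa e^{-2(h-t_-)}+\kappa e^{-2(t_+-h)}+\Oc(\e^{\gamma/2}\omega),\label{s3}\\
\log|\partial_tu|=\log(2w_\infty\e/\e_\tau)-(\e/\e_\tau)|t_\pm-h|+\Oc(\e^\gamma)\quad\text{at }t=t_\pm .\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the linear problem.} Let $\mathcal X$ be the space of functions $\phi$ which vanish at both ends, are continuous at $z=0$, and satisfy $\phi_z(0\pm)=0$ and $\phi,\phi_z,\phi_{zz}\prec\varpi$. Given $g\prec\varpi$, we solve $L_0\phi=g+\cc w'$ with $\phi\in\mathcal X$.

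Let $W$ be the even solution of $L_0W=0$ with $W(0)=1$. It grows like $e^{|z|}$. Let
\[
W_\pm=w'-\frac{w'(\pm T_\pm)}{W(\pm T_\pm)}W=w'+\Oc(e^{|z|-2T}).
\]
With $\tilde g=g+\cc w'$, define on each half
\[
w''(0)\,\phi(z)=W_\pm(z)\int_0^zW\tilde g+W(z)\int_z^{\pm T_\pm}W_\pm\tilde g .
\]
Continuity at $z=0$ is the condition $\int_{-T_-}^{T_+}W_\pm\tilde g=0$. This determines $\cc$, and by \eqref{wts}
\begin{equation}\label{mult}
\cc\prec\omega,\qquad\cc\int_\R(w')^2=-\int_{-T_-}^{T_+}gw'+\Oc(\e^\gamma\omega).
\end{equation}
In particular $\tilde g\prec\varpi$. The kernels above, and their $z$-derivatives, are $\Oc(e^{-|z-z'|})$. In the variable $\vartheta$ the limits of integration do not move under $D$. Since $|\partial_z\log\varpi|\le1$ and $T\prec1$, we get $\phi,\phi_z\prec\varpi$. The equation gives $\phi_{zz}\prec\varpi$.

\emph{Step 2: the first approximation.} Put $u_0=w-\alpha_+e^z-\alpha_-e^{-z}$, with $\alpha_\pm(y)$ chosen so that $u_0$ vanishes at both ends. Then
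\[
\alpha_\pm=w_\infty e^{-2T_\pm}\big(1+\Oc(\e^\gamma)\big),
\]
and $w-u_0$ and its $z$-derivatives are $\Oc(V)$.

Let $\phi\in\mathcal X$. By \eqref{wts}, the function $(u_0+\phi)/w-(1-e^{-2(T-|z|)})$ and its $z$-derivative are $\Oc(\e^\gamma)$. This function vanishes at the ends, so it is $\Oc(\e^\gamma\min\{1,T-|z|\})$. Hence $u_0+\phi$ satisfies \eqref{s2}, and therefore also \eqref{s4}.

If $v$ is a convex combination of $w$ and $u_0+\phi$, it follows that $v/w\prec v/w$ and $v/w-1\prec e^{-2(T-|z|)}+\e^\gamma$. Thus
\begin{equation}\label{pow}
v^{p-1}-w^{p-1}\prec w^{p-1}\big(e^{-2(T-|z|)}+\e^\gamma\big)\prec\e^\gamma .
\end{equation}
By \eqref{lap} and \eqref{pow}, the error $E=S(u_0)$ is
\begin{equation}\label{E}
E=\big(\e_\tau H_h-\e_\tau^2|A_h|^2z\big)w'-pw^{p-1}(\alpha_+e^z+\alpha_-e^{-z})+\Oc(\e^\gamma V)\prec\varpi .
\end{equation}
In the same way, $S(u_0+\phi)=E+L_0\phi+\mathcal G(\phi)$, where
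\[
\mathcal G(\phi)=\e\mathcal P\phi+(u_0+\phi)^p-u_0^p-pw^{p-1}\phi\prec\e^\gamma\varpi .
\]

\emph{Step 3: iteration.} Set $\phi_0=0$, and use Step 1 to solve $L_0\phi_{r+1}=-E-\mathcal G(\phi_r)+\cc_{r+1}w'$. By Lemma \ref{iter} and induction,
\[
S(u_0+\phi_{r+1})-\cc_{r+1}w'=\mathcal G(\phi_{r+1})-\mathcal G(\phi_r)\prec\e^{(r+1)\gamma}\varpi .
\]
Stopping when $r\gamma\ge M$ gives \eqref{s1}. Finally we insert \eqref{E} in \eqref{mult}, and use \eqref{int} and the oddness of $z(w')^2$. This gives
\[
\cc=\e_\tau H_h-\kappa e^{-2T_-}+\kappa e^{-2T_+}+\Oc(\e^\gamma\omega),
\]
which implies \eqref{s3}.
\end{proof}

We now join $m$ strips. We include a forcing term, with a second parameter $s\in[0,1]$, which will be needed in Section 5.

\begin{proposition}\label{approx}
Let $M\ge1$, and let $\rho_1,\dots,\rho_m\prec1$ be functions on $\Gamma$. There are
\[
a=t_0<h_1<t_1<\dots<h_m<t_m=b,
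\]
depending on $(\tau,s)$, such that $h=h^0+\Oc(\e^{\gamma/4})$ and each triple $t_{j-1},h_j,t_j$ satisfies \eqref{adm}. Let $u_j,z_j$ be the corresponding functions on the strip $S_j=\{t_{j-1}<t<t_j\}$. Put $U=(-1)^{j-1}u_j$ on $S_j$, and $U=0$ elsewhere. Then $U\in H_0^1(\Omega)$ is Lipschitz, and
\begin{equation}\label{res}
\Big|\langle S(U),\eta\rangle-s\e^3\sum_j\int_{S_j}\rho_jw'(z_j)\eta\,dx\Big|\le\e^M\|\eta\|_{W^{1,1}}\qquad\text{for }\eta\in W_0^{1,1}(\Omega).
\end{equation}
For $s=0$, $U$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
Let $X=(\psi_1,\dots,\psi_m,\delta_1,\dots,\delta_{m-1})$. We say that $X\prec\e^\alpha$ if $\psi,\delta\prec\e^\alpha$ and $\e^2\Delta\psi\prec\e^\alpha\omega$. For $X\prec1$ set
\[
h=h^0+\e^{\gamma/4}\psi,\qquad t_j=\tfrac12(h_j+h_{j+1})+\e^{\gamma/2}\delta_j\quad(0<j<m).
\]
Since $\e\M[\e h_j^0]=g_{j-1}^0-g_j^0\prec\omega$, formula \eqref{MC} shows that \eqref{adm} holds in each strip. Apply Lemma \ref{strip} with $M+1$ in place of $M$.

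The nonlinear part of $\mathcal T_j$ is $\mathcal N(h_j)-g_{j-1}+g_j$. Its second derivative along the segment from $h^0$ to $h$ is $\Oc(\e^{\gamma/2}\omega)$. So \eqref{s3} gives
\[
\cc_j=\e^{\gamma/4}(\mathcal J\psi)_j+R_j(X),\qquad R_j(X)\prec\e^{\gamma/2}\omega .
\]
By \eqref{s4}, on the graph of $t_j$,
\[
\log|\partial_tu_{j+1}|-\log|\partial_tu_j|=2(\e/\e_\tau)\e^{\gamma/2}\big(\delta_j-R_j'(X)\big),\qquad R_j'(X)\prec\e^{\gamma/2}.
\]
Let $\mathfrak f_j=(-1)^{j-1}s\e^3\rho_j$, and define
\[
\mathcal F(X)=\Big(\e^{-\gamma/4}\mathcal J^{-1}\big(\mathfrak f-R(X)\big),\ R'(X)\Big).
\]
By Proposition \ref{lin}, $\mathcal F(X)\prec\e^{\gamma/4}$. By Lemma \ref{iter}, the iterates $X_{r+1}=\mathcal F(X_r)$, $X_0=0$, satisfy $X_{r+1}-X_r\prec\e^{r\gamma/4}$. Take $X=X_r$ with $r\gamma/4\ge M+1$. Then $\cc_j-\mathfrak f_j$, and the jumps of $\partial_tU$ across the graphs of $t_1,\dots,t_{m-1}$, are $\Oc(\e^{M+1})$.

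Now integrate by parts in each strip. The boundary terms on these graphs are controlled by the trace inequality. On the graphs of $a$ and $b$, either $\eta=0$, or else $T\ge\La^2/2$ by Lemmas \ref{obst} and \ref{height}. In the latter case $|\nabla U|\le e^{-\La^2/3}$ by \eqref{s4}. This proves \eqref{res}.
\end{proof}

\section{The spectral estimates}

Fix $M\ge4(n+6)/\sigma$. Let $U$ be the approximate solution with $s=0$, let $\Gamma_j$ be the graph of $h_j$, and let
\[
L=L_\tau=-\e_\tau^2\Delta+1-f'(U)
\]
with Dirichlet conditions on $\Omega$. Put $d\mathfrak m=dx/\e_\tau$. In this section $\phi$ denotes an eigenfunction with
\[
L\phi=\mu\phi,\qquad|\mu|\le\e^{n+3},\qquad\int\phi^2\dm=1 .
\]
Then $\int\e^2|\nabla\phi|^2\dm\le C$.

Choose $z_*=\La/2-C\log\La$ so that $T_\pm\ge z_*+1$ in every strip. Let $\varrho=\min\{\La,\operatorname{dist}(x,\bigcup\Gamma_j)/\e_\tau\}$. Then $\varrho\ge\min\{|z_j|,z_*\}$ in $S_j$, $\varrho\ge z_*$ outside the strips, and $|U|\le Ce^{-\varrho}$.

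We use Agmon's argument. Testing with $e^{2\theta\varrho}\phi$, where $\theta=1-1/\La$, gives
\[
\int\e_\tau^2|\nabla(e^{\theta\varrho}\phi)|^2+\big(1-\theta^2-\mu-f'(U)\big)e^{2\theta\varrho}\phi^2\le0 .
\]
The bracket is at least $1/\La$ where $\varrho\ge C\log\La$. Hence
\begin{equation}\label{agmon}
\int e^{2\varrho}\big(\e^2|\nabla\phi|^2+\phi^2\big)\dm\le\La^C .
\end{equation}

Define $\beta_j\in L^2(\Gamma)$ by $\int_\Gamma\beta_j\xi=\int_{S_j}\phi\,\xi(y)\,w'(z_j)\dm$ for all $\xi$. Clearly $\|\beta_j\|\le C$, where $\|\cdot\|$ is the $L^2$ norm. The next lemma says that $\phi$ does not come from a displacement of the layers.

\begin{lemma}\label{orth}
$\|\beta_j\|\le C/\La$.
\end{lemma}

\begin{proof}
\emph{High frequencies.} Let $\chi(z)$ be a cut-off equal to $1$ for $|z|\le z_*-1$ and to $0$ for $|z|\ge z_*$. Put $\Psi=\xi(y)\chi(z_j)w'(z_j)$. We claim that in $S_j$
\[
\big|L\Psi+\e_\tau^2(\Delta_\Gamma\xi)w'(z_j)\big|\le\La^C\e\,e^\varrho\big(|\xi|+\ell|\nabla\xi|+\e^2|\nabla^2\xi|\big).
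\]
Indeed, $L_0w'=0$, and the remaining terms are bounded as follows.
\begin{itemize}
\item By \eqref{lap} and \eqref{z}, $\e^2|\Delta z_j|\le\La^C\e$ and $\e^2|\nabla\xi\cdot\nabla z_j|\le\La^C\e\ell|\nabla\xi|$.
\item $|\Delta\xi-\Delta_\Gamma\xi|\le\La^C\e(|\nabla^2\xi|+\ell^{-1}|\nabla\xi|)$.
\item On the support of $\chi$, \eqref{s2} gives $|(f'(U)-f'(w))w'|\le\La^CV\le\La^C\e e^{|z_j|}$.
\item Where $\chi\ne1$, we have $|w'|+|w''|\le Ce^{-z_*}\le\La^C\e e^\varrho$.
\end{itemize}
Pairing with $\phi$ and using \eqref{agmon}, we find $C_0$ such that
\[
\e^2\Big|\int_\Gamma\beta_j\Delta\xi\Big|\le\La^{C_0}\e\big(\|\xi\|+\ell\|\nabla\xi\|+\e^2\|\nabla^2\xi\|\big).
\]
Split $\beta_j=\beta_j^{\rm lo}+\beta_j^{\rm hi}$ according to whether the eigenvalues of $-\Delta_\Gamma$ are below or above $\La^{2C_0+2}/\e$. Take $\xi=(-\e^2\Delta)^{-1}\beta_j^{\rm hi}$. Since $\Gamma$ has bounded curvature, Bochner's formula gives $\|\nabla^2\xi\|\le C(\|\Delta\xi\|+\|\nabla\xi\|)$. We obtain $\|\beta_j^{\rm hi}\|\le C/\La$.

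\emph{Low frequencies.} We have $\|(\ell^2\Delta)^i\beta_j^{\rm lo}\|\le\La^{C_i}$ for all $i$. Elliptic estimates at scale $\ell$ then give $\rho_j:=\e^{n/4}\beta_j^{\rm lo}\prec1$. Let $U^s$ be the family of Proposition \ref{approx} for this $\rho$, at the given value of $\tau$. Then $U^0=U$ and $|U^s-U|\le\La^Cs$. The function $w'(z_j)\mathbf 1_{S_j}$ differs from its value at $s=0$ by at most $\La^Cs^{1/2}$ in $L^2(\mathfrak m)$. Since $f'$ is locally $\sigma$-H\"older,
\[
S(U^s)-S(U)=-L(U^s-U)+O(\La^Cs^{1+\sigma}).
\]
Pair this identity with $\phi$ and use \eqref{res}. The support of $U^s-U$ has $\mathfrak m$-measure at most $C\La^2$, so
\[
s\,\e^{3+n/4}\sum_j\|\beta_j^{\rm lo}\|^2\le\La^Cs|\mu|+\e^{-2}\big(s^{1+\sigma}+s^{3/2}+\e^M\big).
\]
The choice $s=\e^{M/2}$ gives $\|\beta_j^{\rm lo}\|^2\le\e$.
\end{proof}

Let $\zeta=(\e/\e_\tau)(t-h_j)$, and call $\mathcal C_j=\{|\zeta|<\La/4\}$ the \emph{core} of $S_j$. In it we use the coordinates $(y,\zeta)$. There $\e\nabla h_j\prec\ell$, and $V/w\prec\ell$. So by \eqref{z} and \eqref{s2}, the quadratic form of $L$ with respect to $\mathfrak m$ is given in $\mathcal C_j$ by
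\begin{equation}\label{core}
\int\Big(\phi_\zeta^2+\e_\tau^2|\nabla_y\phi|^2+\big(1-pw(\zeta)^{p-1}\big)\phi^2+\mathfrak q(\phi,\phi_\zeta,\e\nabla_y\phi)\Big)dy\,d\zeta .
\end{equation}
Here $\mathfrak q$ is a quadratic form whose coefficients, together with their first $\tau$-derivatives, are at most $\La^C\ell$. By \eqref{agmon},
\begin{equation}\label{tail}
\int_{\{\varrho\ge\La/4-2\}}\big(\e^2|\nabla\phi|^2+\phi^2\big)\dm\le\La^C\ell .
\end{equation}

\begin{lemma}\label{grad}
$\sum_j\int_{\mathcal C_j}\e^2|\nabla_y\phi|^2\,dy\,d\zeta\ge c$.
\end{lemma}

\begin{proof}
Let $\chi(\zeta)$ be a cut-off equal to $1$ for $|\zeta|\le\La/4-1$ and supported in the core. Regard $\phi_j=\chi\phi|_{\mathcal C_j}$ as a function on $\Gamma\times\R$. Let $Z$ be the normalized first eigenfunction of $-L_0$, and put $\alpha_j(y)=\int\phi_jZ\,d\zeta$. Test the equation for $\phi$ with $\chi(\phi_j-2\alpha_jZ)$. By \eqref{core} and \eqref{tail},
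\[
\e_\tau^2\big(\|\nabla_y\phi_j\|^2-2\|\nabla\alpha_j\|^2\big)+\langle-L_0\phi_j,\phi_j-2\alpha_jZ\rangle=o(1).
\]
The test function reverses the sign of the negative mode. So the second term is at least $c\|\phi_j\|^2-C\|\int\phi_jw'\,d\zeta\|^2$, which equals $c\|\phi_j\|^2-o(1)$ by Lemma \ref{orth}. Since $\|\nabla\alpha_j\|\le\|\nabla_y\phi_j\|$ and $\sum_j\|\phi_j\|^2=1+o(1)$, the lemma follows.
\end{proof}

\begin{proposition}\label{gap}
Let $N\ge n+4$. The set of $\tau\in[0,1]$ for which $L_\tau$ has an eigenvalue in $[-\e^N,\e^N]$ has measure at most $\e^{N-n-1}$.
\end{proposition}

\begin{proof}
We pull the forms back to a fixed configuration. The homeomorphisms we use are the identity outside $\{a<t<b\}$ and preserve $y$. They are piecewise affine in $t$, with knots at the $t_j$ and at the ends of the cores. They are bi-Lipschitz, they preserve $(y,\zeta)$ in the cores, and their velocity in $\tau$ has Lipschitz constant at most $\La^C$ in $x$.

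These maps carry the ends of the strips along. So the derivative along them is the $\tau$-derivative at fixed $\vartheta$ plus $\xi\partial_z$, with $|\xi|\le\La^C\min\{1,T-|z|\}$. By \eqref{s2}, the derivative of $U$ is at most $\La^C|U|$, and that of $f'(U)$ is at most $\La^C|U|^{p-1}$. Hence the pulled-back energy and mass forms $\mathcal Q_\tau,\mathcal R_\tau$ are $C^1$ in $\tau$ on $H_0^1(\Omega)$. Their derivatives are bounded by $\La^C$ times the density $\e^2|\nabla\phi|^2+\phi^2$.

By first order perturbation theory \cite{K}, the ordered eigenvalues $\mu_i(\tau)$ are Lipschitz. At almost every $\tau$, $\mu_i'=\mathcal Q_\tau'(\phi)-\mu_i\mathcal R_\tau'(\phi)$ for some normalized eigenfunction $\phi$. If $|\mu_i|\le\e^{n+3}$, then \eqref{core}, \eqref{tail} and Lemma \ref{grad} give
\[
\mu_i'=2\e^{\gamma/2}\sum_j\int_{\mathcal C_j}\e_\tau^2|\nabla_y\phi|^2\,dy\,d\zeta+O(\La^C\ell)\ge c\,\e^{\gamma/2}.
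\]
So $\mu_i$ crosses $[-\e^N,\e^N]$ at most once, and spends there a time at most $C\e^{N-\gamma/2}$. Since $f'(U)$ is bounded, Weyl's law shows that only indices $i\le C\e^{-n}$ can occur.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix $k\ge1$, and put $N=k+n+4$ and $M=4(N+n+6)/\sigma$. Let $\tau$ lie outside the exceptional set of Proposition \ref{gap}. Then $\|L^{-1}\|_{L^2\to L^2}\le\e^{-N}$. Local estimates on balls of radius $\e$, up to the boundary, give
\[
\|L^{-1}g\|_\infty\le C\e^{-N-n}\|g\|_\infty .
\]
By \eqref{res} with $s=0$, we can write $S(U)=g_0+\operatorname{div}g$ with $g_0,g$ bounded by $C\e^M$. So the Dirichlet solution of $-\e_\tau^2\Delta\phi_1=S(U)$ satisfies $\|\phi_1\|_\infty\le C\e^{M-2}$. Since $L^{-1}S(U)=\phi_1-L^{-1}\big((1-f'(U))\phi_1\big)$, we get
\[
\|L^{-1}S(U)\|_\infty\le C\e^{M-N-n-2}.
\]
The equation $S(U+\phi)=0$ reads
\[
\phi=L^{-1}S(U)+L^{-1}\big(f(U+\phi)-f(U)-f'(U)\phi\big).
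\]
On the ball of $L^\infty(\Omega)$ of radius $\e^{(N+n+1)/\sigma}$, the right side has Lipschitz constant at most $C\e$ and maps the ball into itself. Its fixed point gives a bounded, hence classical, solution $u=U+\phi$ of \eqref{P} with parameter $\e_\tau$.

By \eqref{s2}, $|u_j-w(z_j)|\le\La^C\ell$ in $S_j$. Outside $S_j$ we have $w(\operatorname{dist}(x,\Gamma_j)/\e_\tau)\le Ce^{-z_*}\le\La^C\ell$. This gives the stated profile. Lemma \ref{height} and the bound $\e\nabla h_j\prec\ell$ give the statements on $\Gamma_j$, with a constant independent of $k$.

We now count nodal domains. At a maximum point of $|u|$ in a nodal domain, the equation gives $|u|\ge1$. By the profile, such a point lies in one of the $m$ connected sets $\{w(z_j)\ge\frac12\}$, and on each of these $(-1)^{j-1}u>0$. So there are at most $m$ nodal domains. Consecutive $\Gamma_j$ carry opposite signs, and each $\Gamma_j$ separates those below it from those above it. So there are exactly $m$. If $m=1$, the strong maximum principle gives $u>0$.

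Finally, tile a small interval $(0,r]$ by consecutive intervals $[\e,\e\exp(\e^{\gamma/2})]$. By Proposition \ref{gap}, in each of them the parameters for which the conclusion fails have relative outer measure at most $C\e^k$. Since $k$ is arbitrary, a measurable hull of the set of all such parameters is the required $\mathcal B$. \qed

\section{Proof of Theorem \ref{T2}}

Consider the sets $E$ of least perimeter with $D_-\subset E\subset D_+$. They exist by the direct method. We use the following known facts.
\begin{itemize}
\item[(R1)] $\partial E$ is $C^{1,1}$ near $\partial\Omega$. In $\Omega$ it is a smooth minimal hypersurface outside a closed singular set, which is empty if $n\le7$. See \cite{SWZ} and \cite[Theorem 1.3]{HI}. These results are local, and near $\partial D_+$ they are applied to the complement of $E$.
\item[(R2)] Minimizers are almost minimizers of perimeter, with constants controlled by the $C^2$ norms of the obstacles. Hence, if the obstacles converge in $C^2$ and minimizers converge in $L^1$ to a minimizer without singular points, the boundaries converge in $C^1$. See \cite[Chapters 21 and 26]{Mag}.
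\end{itemize}
If $\partial E$ has no singular points, one-sided variations show that each of its components satisfies $(\Sigma_1)$.

Let $E'$ be a minimizer for obstacles $D_\pm'\supset D_\pm$. The inequality $P(E\cap E')+P(E\cup E')\le P(E)+P(E')$ shows that $E\cup E'$ is also a minimizer for $D_\pm'$. So there is a largest minimizer, and it increases with the obstacles.

We also note that $H_\Sigma\not\equiv0$ for every closed $C^{1,1}$ hypersurface, since $\int_\Sigma H_\Sigma\,x\cdot\nu=(n-1)|\Sigma|$.

\subsection{Case (ii)}
Take for $\Sigma$ the boundary of the convex or strictly mean-convex hole, or a component of $\partial E$ if $n=2$. In each case $(\Sigma_1)$ holds, and $A_\Sigma=0$ a.e.\ on $\{H_\Sigma=0\}$. The form in $(\Sigma_2)$ therefore reduces to $\int|\nabla\eta|^2$. It vanishes only for constant $\eta$, and the constant is zero because $H_\Sigma\not\equiv0$.

\subsection{Case (iii)}
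Since the field is outward, the sets $\Phi_\delta(D_\pm)$ increase with $\delta$. So do the corresponding largest minimizers $E_\delta$. Apply Lebesgue's theorem to the monotone functions $\delta\mapsto\int_{E_\delta}g$, for $g=1$ and for a countable dense set of continuous $g\ge0$. It follows that for almost every $\delta$ the measures
\begin{equation}\label{diff}
s^{-1}\big(\mathbf 1_{E_{\delta+s}}-\mathbf 1_{E_\delta}\big)\,dx
\end{equation}
are bounded and converge weakly as $s\to0$, with the same limit from both sides. Fix such a $\delta$ and a component $\Sigma$ of $\partial E_\delta$. We prove $(\Sigma_2)$ by producing a positive Jacobi field.

Choose a smooth tubular chart in which $\Sigma$ is the graph of $\varphi_0\in C^{1,1}$, with $E_\delta$ below it. We identify $\Sigma$ with the base of the chart. By (R2), the nearby component of $\partial E_{\delta+s}$ is the graph of a function $\varphi_s$, and $\varphi_s\to\varphi_0$ in $C^1$. Let $\mathcal H_s$ be the first variation of area at $\varphi_s$, which is the mean curvature times a positive factor. Put $\psi_s=(\varphi_s-\varphi_0)/s\ge0$. Then
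\[
B_s(\psi_s,\eta)=s^{-1}\int(\mathcal H_s-\mathcal H_0)\eta,
\]
where $B_s$ is the averaged second variation. Its coefficients converge uniformly to those of the second variation $B$ at $\varphi_0$. Since $\varphi_0\in C^{1,1}$, an integration by parts gives
\[
B(\psi,\eta)=\int\mathfrak a\nabla\psi\cdot\nabla\eta+\mathfrak b\,\psi\eta,
\]
with $\mathfrak a$ uniformly elliptic and $\mathfrak b$ bounded.

Near $\Sigma_\pm$ the obstacles are graphs of smooth functions $\varphi_\pm^s$ with $\partial_s\varphi^s_\pm>0$. The contact sets of $\varphi_s$ lie in these neighborhoods. Choose $\theta_s$, bounded in $C^1$, equal to $(\varphi_\pm^s-\varphi_\pm^0)/s$ near $\Sigma_\pm$. By $(\Sigma_1)$ and the obstacle constraints,
\[
\mathcal H_s(\varphi_s-\varphi_0-s\theta_s)\le0\le\mathcal H_0(\varphi_s-\varphi_0-s\theta_s).
\]
Hence $B_s(\psi_s,\psi_s-\theta_s)\le0$, and $\|\nabla\psi_s\|^2\le C(1+\|\psi_s\|^2)$. By \eqref{diff}, $\psi_s$ is bounded in $L^1$, so by interpolation it is bounded in $H^1$. By \eqref{diff} again, $\psi_s\rightharpoonup\psi\ge0$ in $H^1$ as $s\to0$ from both sides. We have $\psi_s\ge\theta_s$ on $\Sigma_-$ for $s>0$, and on $\Sigma_+$ for $s<0$. So $\psi\ge\theta_0$ a.e.\ on $\Sigma_-\cup\Sigma_+$, for some constant $\theta_0>0$.

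Let $\mathcal V$ be the space of $\eta\in H^1$ which vanish a.e.\ on $\{H_\Sigma\ne0\}$. Suppose $\eta\in\mathcal V$ is nonnegative and supported away from $\Sigma_+$. Then $sB_s(\psi_s,\eta)=\int\mathcal H_s\eta\ge0$ for small $|s|$. Letting $s\to0$ from both sides gives $B(\psi,\eta)=0$. The same holds for $\eta$ supported away from $\Sigma_-$. Using a partition of unity and positive and negative parts, we get
\begin{equation}\label{jac}
B(\psi,\eta)=0\qquad\text{for all }\eta\in\mathcal V .
\end{equation}
Take $\eta=\xi\min\{(\theta_0-\psi)_+/r,1\}$ with $\xi\ge0$ smooth, and let $r\to0$. This shows that $\min\{\psi,\theta_0\}$ is a nonzero, nonnegative supersolution for $-\operatorname{div}(\mathfrak a\nabla\,\cdot)+\|\mathfrak b\|_\infty$. By the weak Harnack inequality, $\psi\ge c>0$ on $\Sigma$.

For bounded $\eta\in\mathcal V$ we may therefore use $\eta^2/\psi$ in \eqref{jac}. This gives
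\[
B(\eta,\eta)\ge\int\psi^2\,\mathfrak a\nabla(\eta/\psi)\cdot\nabla(\eta/\psi),
\]
and the inequality extends to all of $\mathcal V$ by truncation and Fatou's lemma. If $B(\eta,\eta)\le0$, then $\eta$ is a multiple of $\psi$. Hence $\eta=0$, because $H_\Sigma\not\equiv0$.

Finally, for $\eta\in\mathcal V$, $B(\eta,\eta)$ equals the form in $(\Sigma_2)$ evaluated at the normal component of the variation. Indeed, every other term in the second variation formula contains the product of $H_\Sigma$ with $\eta$ or $\nabla\eta$, and so vanishes a.e. The normal component is $\eta$ times a positive Lipschitz function. This proves $(\Sigma_2)$.

\subsection{Case (i)}
Let the common point be the origin. Then $D_\pm$ are strictly star-shaped with respect to every point $x_0$ of a small ball. By monotonicity in the obstacles, the largest minimizer $E$ is contained in each of its expansions about each such $x_0$. So $E$ is star-shaped with respect to a ball, and $\partial E$ is locally a Lipschitz graph. A Lipschitz minimal graph is smooth, so $\partial E$ has no singular points in any dimension.

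The proof of (iii) now applies to the outward field $x$, for which $E_\delta=e^\delta E$. Since $(\Sigma_1)$ and $(\Sigma_2)$ are invariant under dilations, they hold at $\delta=0$. This completes the proof of Theorem \ref{T2}. \qed

\begin{proof}[Proof of Corollary \ref{C}]
If $u_\e$ solves \eqref{P}, then $\lambda^{1/(p-1)}u_\e$ solves the equation with $\lambda=\e^{-2}$. The image of $\mathcal B\cap(r/2,r)$ has measure $O(r^{k-3})$, which is summable over dyadic $r\to0$ when $k=4$. Density follows from Theorem \ref{T2}(iii) by taking $\delta$ small.
\end{proof}

\end{document}
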